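\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ut}{\underline\tau}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Oblique wave interactions of arbitrary strength]
{Oblique wave interactions of arbitrary strength in 2D steady supersonic flows
of Bethe-Zel'dovich-Thompson fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bethe-Zel'dovich-Thompson fluid; divergent duct; entropy solution;
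compensated compactness; gradient blow-up}

\begin{abstract}
We consider steady supersonic potential flow of a Bethe-Zel'dovich-Thompson (BZT)
fluid in a 2D divergent duct. Lai listed thirteen ways in which the two corner
waves can interact and constructed global piecewise smooth flows, in several
cases only under smallness conditions. We prove that a global supersonic entropy
solution exists for every inlet density and every pair of flare angles, once the
inlet speed exceeds a threshold independent of the angles. The equation of state
is assumed to be analytic and to satisfy one structural condition; all van der
Waals isentropes of BZT type with $1<\gamma<2$ are included. The main tool is a
new reduction of Young measures, which allows two inflection points and vacuum.
We also show that the piecewise smooth class is too small in general: for a
suitable smooth BZT fluid, two interacting fans blow up at infinitely many
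points of one cross-section.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A uniform supersonic stream passing from a straight channel into a divergent one
is turned by two waves, centered at the corners $B(0,1)$ and $D(0,-1)$. These
waves cross and then reflect from the walls. For a polytropic gas they are
rarefaction fans and the flow stays continuous; see \cite{CF}.

We are interested in fluids whose fundamental derivative
$$\G=-\frac{\tau p''(\tau)}{2p'(\tau)}$$
is negative on an interval \cite{Th}. Here $p$ is the pressure and $\tau=1/\rho$
is the specific volume. Such Bethe-Zel'dovich-Thompson (BZT) fluids admit
rarefaction shocks. The flow is modelled by
\begin{equation}\label{E}
(\rho u)_x+(\rho v)_y=0,\qquad v_x-u_y=0,\qquad
\tfrac12q^2+h(\tau)=\tfrac12u_0^2+h(\tau_0),
\end{equation}
where $q^2=u^2+v^2$ and $h'=\tau p'$. The sound speed is $c=\tau\sqrt{-p'}$. The
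pressure is defined on $(\ut,\infty)$, where $\ut\ge0$, and satisfies:
\begin{description}
\item[(A1)] $p'<0$;
\item[(A2)] $p$ is real analytic;
\item[(A3)] $p''<0$ on an interval $(\tau_1^i,\tau_2^i)$, where
$\ut<\tau_1^i<\tau_2^i<\infty$, and $p''>0$ outside its closure;
\item[(A4)] $p'\to-\infty$ as $\tau\to\ut$, and for some $\gamma>1$ the function
$\tau^{\gamma+1}p'$ has a finite limit as $\tau\to\infty$;
\item[(A5)] there is $\tau_*$ such that $\G>2$ for $\tau<\tau_*$ and $\G<2$ for
$\tau>\tau_*$; moreover $\G'(\tau_*)<0$, $\limsup_{\tau\to\infty}\G<2$ and
$\int_{\ut}^{\tau_*}\sqrt{-p'}\,d\tau=\infty$.
\end{description}
These hold for the standard model of a BZT fluid, the van der Waals gas (Remark
\ref{vdw}). The duct is
$\Sigma=\{x>0,\ -1+x\tan\theta_-\le y\le1+x\tan\theta_+\}$ with
$-\frac\pi2<\theta_-<0<\theta_+<\frac\pi2$, and we impose
\begin{equation}\label{BC}
(u,v)=(u_0,0)\ \text{ on }x=0,\qquad
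\rho v=\rho u\tan\theta_\pm\ \text{ on }y=\pm1+x\tan\theta_\pm.
\end{equation}

The wave at a single corner is a fan, a shock, or a composite of these
\cite{VKG}, its shock being selected by Liu's condition \cite{Liu}. The work
closest to ours is that of Lai \cite{Lai}, who assumes (A1), (A3), (A4),
$p\in C^2$ and $\ut=0$. He finds thirteen types of interaction and constructs a
global piecewise smooth flow for each type, but not for all parameters. If a
fan-shock-fan wave is present, its leading fan has to be weak (Theorems 5.5.1,
5.8.1 and 5.9.1 there). Smallness is also assumed in Theorems 5.10.1 and 5.13.1.
Theorems 5.11.1 and 5.12.1 require $\tau>\tau_2^i$ behind a shock, and two fans
are treated only for $\tau_0>\tau_2^i$. Related self-similar problems are solved
in \cite{Lai2,LS}.

One would like a piecewise smooth flow for all $\tau_0$ and $\theta_\pm$. Our two
results address this question.
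\begin{itemize}
\item Theorem \ref{main}: under (A1)--(A5), for every $\tau_0$, all large $u_0$
and \emph{all} $\theta_\pm$, the corner waves continue to a global supersonic
entropy solution. This covers the thirteen types at once, with no condition on
the strength of the waves.
\item Theorem \ref{counter}: for a suitable $C^\infty$ equation of state in Lai's
class, the flow generated by two fans has no piecewise smooth continuation.
\end{itemize}
Theorem \ref{main} does not contain the theorems of \cite{Lai}. It needs (A2) and
(A5), and it does not describe the wave pattern after the interaction.

We use vanishing viscosity and compensated compactness \cite{Ta,Di}. Morawetz
\cite{Mo} introduced this method for steady potential flow. Chen, Slemrod and
Wang \cite{CSW} found invariant regions for polytropic gases, and Chen, Giron and
Schulz \cite{CGS} treated cavitation for $\gamma=3$. All these systems are
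genuinely nonlinear in the supersonic range. For the equations of elasticity,
DiPerna \cite{Di} obtained compactness with one inflection point; see \cite{Gr}
for an extension. We know of no such result with two inflection points. Some
hypothesis is needed, since Greenberg and Rascle \cite{GR} found nonconvex laws
with solutions periodic in space and time.

Our reduction of the Young measure starts from entropies supported on one side of
a characteristic, as in Serre \cite{Se}. The new step is Lemma \ref{dense}, which
says that such entropies span a dense set. It uses the branch point of the
entropy equation at the sonic state and makes no use of genuine nonlinearity on
the range of the solution. The mechanism resembles the antilocality of fractional
operators \cite{SG}.

Section 2 describes the system, its invariant region and its entropies. Section 3
estimates the corner waves up to the point where they meet. Section 4 proves the
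compactness result and solves a boundary value problem with large data. The two
theorems are stated and proved in Section 5, and Section 6 lists what remains
open.

\section{Systems of potential flow}
\subsection{Characteristic equations}
We suppose the following, to be verified in Lemma \ref{struct}.
\begin{description}
\item[(S1)] There is $\tau_s<\tau_0$ such that $q=c$ and $\G>0$ at $\tau_s$, and
$q>c$ for $\tau>\tau_s$.
\end{description}
Let $A=\arcsin(c/q)$ be the Mach angle, and define
$$w=\int_{\tau_s}^\tau\frac{\sin A\cos A}{\tau}\,d\tau,\qquad
\Lambda=\rho\tan A,\qquad\Gamma=\rho\cot A.$$
By (A4), $w$ and $q$ have finite limits $w_\infty$, $q_\infty$ at the vacuum,
where $A\to0$. Put $w_0=w(\tau_0)$ and $\mathcal R=w_\infty-w_0$. We regard all
state functions as functions of $w$. Bernoulli's law gives
\begin{gather}
\tau'=\frac{\tau}{\sin A\cos A},\quad q'=q\tan A,\quad(\rho q)'=-\rho q\cot A,
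\quad A'=1-\frac{\G}{\cos^2A},\label{ode}\\
\frac{\Lambda'}\Lambda=-\frac{\G}{\sin A\cos^3A},\qquad
\frac{\Gamma'}\Gamma=\frac{\G-2\cos^2A}{\sin A\cos^3A}.\label{LG}
\end{gather}
In particular, $w+A$ is strictly increasing where $\Gamma'<0$.

Let $(R,\vt)$ be polar coordinates at the point $O$ where the lines carrying the
walls meet. Let $\sigma$ be the flow angle, $\delta=\sigma-\vt$, and
$t=\log(R/R_0)$, with $R_0$ chosen in Section 3. Then \eqref{E} becomes
\begin{equation}\label{sys}
U_t+F_\vt+U=0,\qquad U=(\rho q\cos\delta,\ q\sin\delta),\quad
F=(\rho q\sin\delta,\ -q\cos\delta).
\end{equation}
Set $r=\delta+w$, $s=\delta-w$ and $\kappa_\pm=q\cos(\delta\pm A)/\cos A$. From
\eqref{ode},
\begin{equation}\label{eig}
\begin{gathered}
U_r=\tfrac12\kappa_-(-\Gamma,1),\qquad U_s=\tfrac12\kappa_+(\Gamma,1),\\
F_r=\tan(\delta-A)U_r,\qquad F_s=\tan(\delta+A)U_s,\qquad U=F_r+F_s.
\end{gathered}
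\end{equation}

\subsection{Hyperbolicity and invariant region}
Our second structural condition is:
\begin{description}
\item[(S2)] There are $w_*\in(0,w_\infty)$ and $M$ with
$w_\infty-w_*<M<\min\{w_*,\frac\pi4\}$ such that, on $[w_*-M,w_\infty)$, we have
$A<\frac\pi4$, $\Gamma'>0$ for $w<w_*$, and $\Gamma'<0$ for $w>w_*$.
\end{description}
For $0<M'\le M$ let
$$K_{M'}=\{|\delta|+|w-w_*|\le M',\ w\le w_\infty\}
=\{|r-w_*|\le M',\ |s+w_*|\le M',\ w\le w_\infty\},$$
and write $K=K_M$. On $K$ the $\kappa_\pm$ are bounded above and below by
positive constants. The map $(w,\delta)\mapsto U$ is injective on $K$. Indeed, in
the rectangle $[w_*-M,w_\infty]\times[-M,M]$ each level set of $U_2$ is a graph
over an interval of $w$, along which
$dU_1/dw=-\rho q\cot A\cos\delta\,(1-\tan^2A\tan^2\delta)<0$.

\begin{lem}\label{struct}
Assume (A1)--(A5), and fix $\tau_0$ and $C_0>0$. There is $\tau_->\ut$ such that,
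for all large $u_0$, conditions (S1) and (S2) hold with $w_*-M>w(\tau_-)$ and
$$[w_0,w_\infty]\times[-C_0/u_0,C_0/u_0]\subset K.$$
If $\tau_0>\tau_*$, then also $w_0>w_*$.
\end{lem}
\begin{proof}
Let $W(\tau)=\int_{\tau_*}^\tau c\,d\tau/\tau$ and
$L=C_0+W(\infty)+|W(\tau_0)|+1$. By (A5) we can choose
$\tau_-<\min\{\tau_0,\tau_*\}$ with $W(\tau_-)<-L$. On $[\tau_-,\infty)$ the
functions $c$ and $h$ are bounded, so $q/u_0\to1$ and $A=O(1/u_0)$ uniformly as
$u_0\to\infty$.

We have
\begin{equation}\label{ct}
\frac{d}{d\tau}(c^2\tau^2)=2\tau c^2(2-\G).
\end{equation}
Hence $c\to\infty$ as $\tau\to\ut$, by \eqref{ct} if $\ut=0$ and by (A4) if
$\ut>0$. Since $q^2\le u_0^2$ for $\tau<\tau_0$, the function $q^2-c^2$ has a
largest zero $\tau_s<\tau_-$, and $\G(\tau_s)>2$. This is (S1).

On $[\tau_-,\infty)$ the function $\G-2\cos^2A=\G-2+2c^2/q^2$ tends to $\G-2$
uniformly and in $C^1_{loc}$. By (A5) it has exactly one zero, which tends to
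$\tau_*$. Let $w_*$ be the value of $w$ there. Then $u_0(w-w_*)\to W$ uniformly
on $[\tau_-,\infty)$, and $M=L/u_0$ has the required properties by \eqref{LG}.
\end{proof}

\begin{rem}\label{vdw}
Let $p=S(\tau-b)^{-\gamma}-a\tau^{-2}$, with $a,b,S>0$, $1<\gamma<2$ and $\ut=b$,
be a van der Waals isentrope satisfying (A1) and (A3). Then
$c^2\tau^2=\gamma Sg-2a\tau$, where $g=\tau^4(\tau-b)^{-n}$ and $n=\gamma+1$.
With $z=\tau/(\tau-b)$,
$$\tau^2g''/g=12-8nz+n(n+1)z^2>0,$$
because the discriminant is $16n(n-3)<0$. Thus $c^2\tau^2$ has a positive second
derivative and tends to $+\infty$ at both ends. By \eqref{ct}, $\G-2$ has exactly
one zero, which is simple. Also $\G\to(\gamma+1)/2<2$ at infinity, and
$\sqrt{-p'}$ is not integrable at $b$. So (A2), (A4) and (A5) hold.
\end{rem}

\subsection{Entropy pairs}
By an \emph{entropy} we mean a smooth solution $(X,Y)$ on
$(0,w_\infty)\times\mathbb R$ of
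\begin{equation}\label{ent}
X_w=Y_\delta/\Lambda,\qquad Y_w=\Lambda X_\delta.
\end{equation}
This system has propagation speed $|d\delta/dw|=1$. As in the Loewner--Morawetz
relations \cite{Mo,CSW}, we put
$$\eta=XU_1+YU_2,\qquad Q=XF_1+YF_2,\qquad
Z=\eta+iQ=e^{i\delta}(\rho qX-iqY).$$
With $\mu=(X-\tau Y_\delta,\ Y+\rho X_\delta)$, differentiation gives
$d\eta=\mu\cdot dU$, $dQ=\mu\cdot dF$, and
\begin{equation}\label{mu}
\partial_\delta\mu_2=-\Gamma\partial_w\mu_1,\qquad
\partial_w\mu_2=-\Gamma\partial_\delta\mu_1.
\end{equation}
By \eqref{eig} and \eqref{mu}, the Hessian of $\eta$ with respect to $U$ is
\begin{equation}\label{hess}
d\mu\cdot dU=\kappa_-\,\partial_r\mu_2\,dr^2+\kappa_+\,\partial_s\mu_2\,ds^2.
\end{equation}
We call the entropy \emph{convex} if $\partial_r\mu_2,\partial_s\mu_2\ge0$ on
$K$, and \emph{even} if $X$ is even and $Y$ is odd in $\delta$. The entropy of
Osher, Hafez and Whitlow \cite{OHW},
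\begin{equation}\label{ohw}
X=\int\frac{dw}\Lambda,\qquad Y=\delta,
\end{equation}
is even and has $\partial_r\mu_2=\partial_s\mu_2=\frac12$. The constants $Z=1$
and $Z=i$ also come from entropies, by \eqref{ode}.

\begin{lem}\label{vac}
For every entropy, $\rho X$, $Y$ and their $\delta$-derivatives extend
continuously to $K$, and hence so do $Z$ and $\mu\cdot U$. The functions
$\Gamma\mu_1$, $\partial_r\mu_2$ and $\partial_s\mu_2$ are bounded on $K$. For
each $w'\in(0,w_\infty)$,
\begin{equation}\label{apriori}
\sup_K|Z|\le C(w')\,\|(X,Y)(w',\cdot)\|_{C^2(\mathbb R)}.
\end{equation}
\end{lem}
\begin{proof}
By finite propagation speed we may cut off the Cauchy data outside a fixed
bounded interval. We have
$$\frac d{dw}\int(Y^2+\Lambda^2X^2)\,d\delta=2\Lambda\Lambda'\int X^2\,d\delta,$$
and $\Lambda'<0$ for $\tau>\tau_2^i$. The same identity holds for all
$\delta$-derivatives. So every $\partial_\delta^jY$ is bounded up to
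$w=w_\infty$ in terms of the $H^{j+1}$ norm of the data.

Since $X_\tau=\cos^2A\,Y_\delta$, every $\rho\,\partial_\delta^jX$ is bounded,
and \eqref{apriori} follows. Next, $Y_w=\tan A\,\rho X_\delta$ shows that
$\partial_\delta^jY$ has a uniform limit at $w_\infty$. Then
$\rho\,\partial_\delta^jX$ converges uniformly to the limit of
$\partial_\delta^{j+1}Y$.

In particular all $\partial_\delta^j\mu_2$ are bounded. Integrate the first
equation of \eqref{mu} and use that $\Gamma$ decreases near $w_\infty$. This
bounds $\Gamma\mu_1$ and $\Gamma\partial_\delta\mu_1$. The second equation then
bounds $\partial_w\mu_2$.
\end{proof}

\section{Oblique waves around the corners}
\subsection{The wave at one corner}
Let $\xi$ be the polar angle at $D$. We use the following result of
\cite[Section 3.3]{Lai}. For fixed $\tau_0$, large $u_0$ and every $\theta_-$,
the flow around $D$ has a self-similar solution, equal to the oncoming state for
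$\xi$ greater than some $\xi_D>0$. For $\xi\le\xi_D$ it consists of fans, at most
one rarefaction shock satisfying Liu's condition, and a constant state or a
vacuum along the wall. Towards the wall, $\tau$ increases and $\sigma$ decreases.
The construction involves only $\tau\ge\tau_0$, so it applies when $\ut>0$ as
well. In a vacuum sector we set $(u,v)=q_\infty(\cos\xi,\sin\xi)$. This field is
curl free and matches the adjacent fan continuously.

In a fan, $\xi-\sigma=A$ and $\sigma+w$ is constant. At the shock the normal
velocities on the front and back sides satisfy $N_f<N_b\le c_b$. Hence, with
$\bar c=\sup_{\tau\ge\tau_0}c$,
\begin{equation}\label{corner}
\sin\xi_D\le\bar c/u_0,\qquad\text{and}\qquad
\theta_-\le\sigma\le0,\quad0\le\xi-\sigma\le A\quad\text{for }\xi<\xi_D.
\end{equation}

\begin{lem}\label{turn}
In the wave at $D$ we have $\sigma+w\le w_0$.
\end{lem}
\begin{proof}
It suffices to show that $\sigma+w$ does not increase across the shock. Join the
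front state to the back state through states with the same tangential velocity
$L$. Let $N$ be their normal velocity and $\omega=\arctan(N/L)$. Then
$d\omega=-d\sigma>0$. Liu's condition says that $\rho N\le m$ along this path,
where $m$ is the common value of $\rho N$ at its ends. With $z=dw/d\omega$,
equations \eqref{ode} give $d(\rho N)=\rho L(1-z^2)\,d\omega$. Therefore the
decrease of $\sigma+w$ is
$$\int(1-z)\,d\omega\ge\frac12\int(1-z^2)\,d\omega
=\frac1{2L}\int\tau\,d(\rho N-m)=\frac1{2L}\int(m-\rho N)\,d\tau\ge0.\qedhere$$
\end{proof}

\subsection{The state at the start of the interaction}
The wave at $B$ is obtained by symmetry. Let $P$ be the point where the two
leading fronts meet, and set $R_0=|OP|$. By \eqref{corner},
$x_P\ge u_0/(2\bar c)$ for large $u_0$. Since $x_O<0$ and $|y_O|,|y_P|<1$, we get
$R_0\ge x_P+|x_O|>\max\{|OB|,|OD|\}$. So the triangle $BPD$ lies in $\{R\le R_0\}$.

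The two waves overlap in a sector with vertex $P$. Its sides and the ray $OP$ all
have slope $O(1/u_0)$, so this sector lies in $\{R\ge R_0\}$. Thus the corner
waves solve \eqref{E}, \eqref{BC} in $\Sigma\cap\{R<R_0\}$. Let $(w^0,\delta^0)$
be their trace on the arc $R=R_0$.

\begin{lem}\label{arc}
For large $u_0$, uniformly in $\theta_\pm$, we have $w^0\ge w_0$ and
$|\delta^0|\le8\bar c/u_0$. If moreover $w_0\ge w_*$ and
$\max\{\theta_+,-\theta_-\}<\mathcal R$, then $(w^0,\delta^0)$ takes values in
$K_{M_0}$ for some $M_0<w_\infty-w_*$.
\end{lem}
\begin{proof}
By symmetry, consider a point of the arc in the wave at $D$. There
$\theta_-\le\vt\le\xi$, and $\xi-\vt$ is acute because $|OD|<R_0$. Since
$|OD|\sin|\theta_-|=1+y_O<2$, the law of sines gives
$$\sin(\xi-\vt)=\frac{|OD|\sin(\xi-\theta_-)}{R_0}\le\frac2{R_0}+\sin\xi_D
\le\frac{5\bar c}{u_0}.$$
Now $\delta=(\xi-\vt)-(\xi-\sigma)$, and \eqref{corner} gives the first claim.

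For the second, put $\hat w=w_0-\theta_-<w_\infty$. Lemma \ref{turn} gives
$w\le\hat w$ and $w+\delta\le\hat w$. As $w+A$ increases strictly to $w_\infty$
on $[w_*,w_\infty]$,
$$w-\delta\le w+\xi-\sigma\le w+A\le\hat w+A(\hat w)<w_\infty.$$
So $w+|\delta|$ is bounded away from $w_\infty$, while $w\ge w_*$.
\end{proof}

\section{Hyperbolic boundary value problems with large data}
In this section we assume (A1)--(A4), (S1) and (S2).

\subsection{Density of one-sided entropies}
Let $\E_a^+$ be the space of entropies vanishing on $K\cap\{r\le a\}$, and
$\E_a^-$ the space of those vanishing on $K\cap\{r\ge a\}$. Finite propagation
speed gives two facts.
\begin{description}
\item[(F$+$)] Cauchy data on a line $w=w'<w_*-M$, supported in $\{r\ge a\}$,
generate an element of $\E_a^+$.
\item[(F$-$)] Cauchy data on the line $w=w_\infty-\ep$, supported in
$\{r\le a-2\ep\}$, generate an element of $\E_a^-$.
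\end{description}
The function $e^{\zeta\delta}(f(w),g(w))$ solves \eqref{ent} exactly when
\begin{equation}\label{fg}
f'=\zeta g/\Lambda,\qquad g'=\zeta\Lambda f.
\end{equation}
Let $\nu$ be a probability measure on $K$. We write $\av{\cdot}$ for its mean,
and $z\wedge z'=\im(\bar zz')$.

\begin{lem}\label{dense}
Let $a_1<a_2$ and $e\in\mathbb C$. If the functional $\ell(X,Y)=e\wedge\av Z$
vanishes on $\E_{a_1}^+$ and on $\E_{a_2}^-$, then it vanishes on all entropies.
\end{lem}
\begin{proof}
We divide the argument into four steps.

\smallskip\noindent{\it Step 1. Laplace transform.}
Extend $\ell$ linearly to complex entropies. The Wronskian of two solutions of
\eqref{fg} is constant. So for each $\zeta\in\mathbb C$ there is a unique
solution $V=(\Phi,\Psi)(w,\zeta)$ of \eqref{fg} such that
$$\ell\big(e^{\zeta\delta}(f,g)\big)=f\Psi-g\Phi
\quad\text{for all solutions }(f,g).$$
By \eqref{apriori}, $\ell$ acts on the Cauchy data at $w=w'$ as a pair of real
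distributions of order at most two with compact support. Their Laplace transforms
are $\Psi(w',\cdot)$ and $-\Phi(w',\cdot)$. Thus $V$ is entire of exponential
type in $\zeta$ and real for real $\zeta$, and it suffices to prove $V\equiv0$.

Choose $w_1<w_\infty$ with $a_3:=a_2-2(w_\infty-w_1)>a_1$. By (F$+$), the
distributions at $w'<w_*-M$ are supported in $\delta\le a_1-w'$. By (F$-$), those
at $w_1$ are supported in $\delta\ge a_3-w_1$. The Paley--Wiener--Schwartz
estimate gives
\begin{align}
|V(w',\zeta)|&\le C(w')(1+|\zeta|)^2e^{(a_1-w')\re\zeta}
&&(\re\zeta\ge0,\ 0<w'<w_*-M),\label{pw1}\\
|V(w_1,\zeta)|&\le C(1+|\zeta|)^2e^{(a_3-w_1)\re\zeta}
&&(\re\zeta\le0).\label{pw2}
\end{align}

\smallskip\noindent{\it Step 2. Continuation around the sonic point.}
By \eqref{ode}, $d(\cos^2A)/d\tau=2\G/\tau>0$ at $\tau_s$. So $\cos A$ and $w$
are equal to $(\tau-\tau_s)^{1/2}$ and $(\tau-\tau_s)^{3/2}$, respectively, times
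positive analytic functions. Hence, near $w=0$,
$$\Lambda(w)=w^{-1/3}\lambda(w^{2/3}),\qquad\lambda\text{ holomorphic},\quad
\lambda(0)>0.$$
Also $\Lambda$ is analytic and positive on $(0,w_1]$.

Let $\phi=7\pi/8$. For small $\ep>0$, let $w_\star$ be the point where the ray
$\arg w=\phi$ meets the line $w_1+e^{-i\ep}\mathbb R$. The closed triangle $T$
with vertices $0,w_1,w_\star$ lies within $O(\ep)$ of $[0,w_1]$. Fix
$\ep<\pi/8$ so small that $\Lambda$ continues holomorphically and without zeros
to $T\setminus\{0\}$, and
\begin{equation}\label{arg}
|\arg\Lambda+7\pi/24|<\pi/24,\qquad|\Lambda'/\Lambda|\le C/|w|
\qquad\text{on }(0,w_\star].
\end{equation}
In the variable $w^{1/3}$ the system \eqref{fg} is holomorphic at the origin. So
$V$ extends to all of $T$, and remains entire of exponential type in $\zeta$. We
shall use two estimates.

(a) Since $|\Lambda|+|\Lambda|^{-1}$ is integrable at $0$, Gronwall's inequality
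gives
$$e^{-o(1)|\zeta|}|V(0,\zeta)|\le|V(w,\zeta)|\le e^{o(1)|\zeta|}|V(0,\zeta)|,$$
where $o(1)\to0$ as $w\to0$ in $T$, uniformly in $\zeta$.

(b) The functions $V_\pm=\Psi\pm\Lambda\Phi$ satisfy
\begin{equation}\label{diag}
V_\pm'=\pm\zeta V_\pm\pm\Lambda'\Phi.
\end{equation}
Hence $|V(w'',\zeta)|\le Ce^{|\re\zeta(w''-w')|}|V(w',\zeta)|$ for any segment
$[w',w'']\subset T\setminus\{0\}$, with $C$ independent of $\zeta$.

\smallskip\noindent{\it Step 3. An upper bound at $w_\star$.}
The indicator of an entire function $G\not\equiv0$ of exponential type is
$I(\omega)=\limsup_{z\to+\infty}z^{-1}\log|G(ze^{i\omega})|$. It is finite and
satisfies
\begin{equation}\label{trig}
I(\omega)\sin(\omega_2-\omega_1)\le
I(\omega_1)\sin(\omega_2-\omega)+I(\omega_2)\sin(\omega-\omega_1)
\end{equation}
for $\omega_1<\omega<\omega_2<\omega_1+\pi$; see \cite[Chapter 5]{Bo}. Taking the
maximum over components, the same holds for vector-valued $G$.

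Suppose $V\not\equiv0$. Let $I_0$ be the indicator of $V(0,\cdot)$, and put
$b=I_0(0)$. Letting $w'\to0$ in \eqref{pw1} and using (a), we get $b\le a_1$ and
$I_0(-\frac\pi2)\le0$. By \eqref{trig}, $I_0(-\frac\pi4)\le b\cos\frac\pi4$.

Let $I_\star$ be the indicator of $e^{\zeta(w_\star-b)}V(w_\star,\zeta)$. On the
ray $\arg\zeta=-\frac\pi4$ we have $\re(\zeta w_\star)<0$. So (a) and (b),
applied along $[0,w_\star]$, give $I_\star(-\frac\pi4)\le0$. On the ray
$\arg\zeta=\frac\pi2+\ep$ we have $\re\zeta(w_\star-w_1)=0$. So (b) and
\eqref{pw2} give
$$I_\star(\tfrac\pi2+\ep)\le-(a_3-b)\sin\ep<0.$$
The angle between the two rays is less than $\pi$. Hence \eqref{trig} yields
\begin{equation}\label{neg}
I_\star(0)<0.
\end{equation}

\smallskip\noindent{\it Step 4. A lower bound at $w_\star$.}
Let $\zeta>0$ and $w=ze^{i\phi}$ with $0\le z\le|w_\star|$. By \eqref{arg},
$\im(e^{i\phi}\Lambda)>0$ and $\im(e^{i\phi}/\Lambda)<0$. Therefore
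$$\frac d{dz}\im(\bar\Phi\Psi)=\zeta\im(e^{i\phi}\Lambda)|\Phi|^2
-\zeta\im(e^{i\phi}/\Lambda)|\Psi|^2\ge0.$$
Since $V(0,\zeta)$ is real, $\im(\bar\Phi\Psi)\ge0$ on the segment. So where
$\Phi\Psi\ne0$, the argument of $\Psi/(\Lambda\Phi)$ lies in
$[\frac\pi4,\frac{4\pi}3]$. It follows that
$|\Psi|+|\Lambda\Phi|\le C|V_-|$. By \eqref{diag} and \eqref{arg},
$$\frac d{dz}|V_-|\ge\Big(\zeta|\cos\phi|-\frac Cz\Big)|V_-|.$$
Integrate from a small $z_0>0$ to $|w_\star|$, use (a) on $[0,z_0]$, and let
first $\zeta\to\infty$ and then $z_0\to0$. This gives
$$\limsup_{\zeta\to+\infty}\zeta^{-1}\log|V(w_\star,\zeta)|\ge b+|\re w_\star|.$$
That is, $I_\star(0)\ge0$, which contradicts \eqref{neg}.
\end{proof}

\subsection{Reduction of the Young measure}
\begin{prop}\label{dirac}
Let $\nu$ be a probability measure on $K$ such that
\begin{equation}\label{comm}
\av{Z\wedge\tilde Z}=\av Z\wedge\av{\tilde Z}
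\end{equation}
for every pair of entropies. Then $\nu$ is a Dirac mass.
\end{prop}
\begin{proof}
\noindent{\it Step 1.} Let $H_a^\pm\subset\mathbb C$ be the real vector space of
the means $\av Z$ of elements of $\E_a^\pm$. As $a$ grows, $H_a^+$ decreases from
$\mathbb C$ to $0$, and $H_a^-$ increases. By \eqref{comm},
\begin{equation}\label{par}
H_a^-\wedge H_{a'}^+=0\qquad\text{for }a\le a'.
\end{equation}
Let $r_0=\inf\{a:H_a^+=0\}$. We claim that
\begin{equation}\label{zero}
H_a^+=0\quad\text{for }a>r_0,\qquad H_a^-=0\quad\text{for }a<r_0.
\end{equation}
The first part is clear. Suppose $H_a^-\ne0$ for some $a<r_0$, and choose
$a<a_1<a_2<r_0$. Then $H_{a_2}^+\ne0$. By \eqref{par}, the spaces $H_a^-$,
$H_{a_2}^+$, $H_{a_1}^+$ and $H_{a_2}^-$ all lie in one line $e\mathbb R$. By
Lemma \ref{dense}, every mean lies in this line. This is false for the pair
$Z=1$, $Z=i$, so \eqref{zero} holds.

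The reflection $(X,Y)(w,\delta)\mapsto(X,-Y)(w,-\delta)$ preserves \eqref{ent}
and exchanges $r$ with $-s$. So there is a number $s_0$ with the mirror image of
property \eqref{zero}.

\smallskip\noindent{\it Step 2.} We show that $r_0-s_0\le2w_\infty$. Otherwise,
for small $\ep$, the open half-lines $\{r<r_0-3\ep\}$ and $\{s>s_0+3\ep\}$ cover
the line $w=w_\infty-\ep$. By (F$-$), \eqref{zero} and their mirror images,
Cauchy data supported in either half-line generate an entropy with mean zero. A
partition of unity then gives $\av Z=0$ for all entropies, including $Z=1$. This
is absurd.

\smallskip\noindent{\it Step 3.} We show that $r\le r_0$ on $\supp\nu$. Since
$M<\frac\pi4$, we have on $K$
\begin{equation}\label{pos}
\re(e^{i\pi/4}Z)\ge C^{-1}(\rho X+Y)\qquad\text{wherever }X,Y\ge0.
\end{equation}
Fix $a>r_0$, a small $\ep>0$, and $0<w'<w_*-M-2\ep$. For $\zeta\ge1$, solve
\eqref{fg} with $f=g=e^{\zeta w'}$ at $w'$. For $w\ge w'$ both functions are
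positive and increasing, and $(fg)'\ge2\zeta fg$. So $fg\ge e^{2\zeta w}$. For
$w\ge w_*-M$ we also have
$$g(w)\ge g(w-2\ep),\qquad
g(w)\ge\int_{w-2\ep}^{w-\ep}\Lambda f\ge C_\ep^{-1}f(w-2\ep).$$
Multiplying these, we see that the entropy $(X,Y)=e^{\zeta\delta}(f,g)$ satisfies
$X\ge0$ and $Y\ge C_\ep^{-1}e^{\zeta(r-2\ep)}$ on $K$.

Its Cauchy data at $w'$ are $e^{\zeta r}(1,1)$. Split them into a part supported
in $\{r\ge a\}$ and a part supported in $\{r\le a+\ep\}$. The first part has mean
zero by (F$+$) and \eqref{zero}. The second contributes
$O(\zeta^2e^{\zeta(a+\ep)})$ by \eqref{apriori}. So \eqref{pos} gives
$\av{e^{\zeta r}}\le C\zeta^2e^{\zeta(a+3\ep)}$. Letting $\zeta\to\infty$, we get
$r\le a+3\ep$ on $\supp\nu$. Hence $r\le r_0$ on $\supp\nu$, and by symmetry
$s\ge s_0$.

\smallskip\noindent{\it Step 4.} We show that $r\ge r_0$ on $\supp\nu$. Fix
$a<r_0$ and a small $\ep<(r_0-a)/2$, and put $w'=w_\infty-\ep$. By Steps 2 and 3,
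\begin{equation}\label{top}
r=s+2w\ge r_0-2\ep>a\qquad\text{on }\supp\nu\cap\{w\ge w'\}.
\end{equation}
Take the entropy $e^{-\zeta\delta}(f,g)$ with data $e^{-\zeta r}(1,1)$ at $w'$.
For $w\le w'$ we have $f,g>0$ and $fg\ge e^{-2\zeta w}$. So
$\rho X+Y\ge C_\ep^{-1}e^{-\zeta r}$ on $K\cap\{w\le w'\}$.

Split the data into a part supported in $\{r\le a-2\ep\}$ and a part supported in
$\{r\ge a-3\ep\}$. The first part lies in $\E_a^-$. It has mean zero, and by
\eqref{top} it vanishes on $\supp\nu\cap\{w\ge w'\}$. So its integral over
$\{w<w'\}$ is zero. As in Step 3,
$$\av{\mathbf 1_{\{w<w'\}}e^{-\zeta r}}\le C\zeta^2e^{-\zeta(a-3\ep)}.$$
Together with \eqref{top}, this gives $r\ge a-3\ep$ on $\supp\nu$. Hence $r=r_0$
on $\supp\nu$, and by symmetry $s=s_0$.
\end{proof}

\subsection{Mixed boundary value problem in a sector}
Let $\Omega=[0,\infty)\times[\theta_-,\theta_+]$ in the $(t,\vt)$-plane.
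\begin{defn}\label{def}
A measurable map $(w,\delta):\Omega\to K$ is an \emph{entropy solution} with data
$(w^0,\delta^0)$ if
\begin{equation}\label{ineq}
\iint_\Omega\big(\eta\varphi_t+Q\varphi_\vt-(\mu\cdot U)\varphi\big)\,d\vt\,dt
+\int_{\theta_-}^{\theta_+}\eta(w^0,\delta^0)\,\varphi(0,\vt)\,d\vt\ge0
\end{equation}
for every convex entropy and every compactly supported Lipschitz function
$\varphi\ge0$ on $\Omega$. Here $\varphi$ is required to vanish on the walls only
when the entropy is not even.
\end{defn}
The choices $(X,Y)=\pm(1,0)$ and $\pm(0,1)$ give the weak form of \eqref{sys} and
of the data. Since $(1,0)$ is even, they also give zero mass flux through the
walls.

\begin{prop}\label{ibvp}
For all measurable data with values in $K$ there is an entropy solution. If the
data take values in $K_{M_0}$ with $0<M_0<w_\infty-w_*$, it can be chosen so that
$\rho\ge C^{-1}e^{-t}$.
\end{prop}
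\begin{proof}
\noindent{\it Step 1. Approximation.} Extend the data to be
$2(\theta_+-\theta_-)$-periodic, with $w$ even and $\delta$ odd about both walls.
Mollify $(w,\delta)$ with an even kernel and contract slightly towards $(w_*,0)$.
We obtain smooth symmetric data in the interior of $K$, converging almost
everywhere to the given data as $\ep\to0$. With these data we solve the
semilinear parabolic system
\begin{equation}\label{visc}
U_t+F(U)_\vt+U=\ep U_{\vt\vt}.
\end{equation}
By uniqueness, the solution keeps the periodicity and the symmetries. It can be
continued as long as it stays in a compact subset of the interior of $K$.

\smallskip\noindent{\it Step 2. The vacuum is not reached.} While the solution
lies in the interior of $K$, the function $z=-\log U_1$ satisfies
$$z_t-\ep z_{\vt\vt}=(\tan\delta)_\vt+1-z_\vt\tan\delta-\ep z_\vt^2
\le(\tan\delta)_\vt+1+\frac1{4\ep}.$$
Since $|\tan\delta|\le1$, Duhamel's formula gives
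$z\le\max z(0,\cdot)+C_\ep(t+\sqrt t)$. So $\rho$ is bounded below on bounded
time intervals, for each fixed $\ep$.

\smallskip\noindent{\it Step 3. The other sides of $K$ are not reached.} We use
the maximum principle, as in \cite{CCS}. Multiply \eqref{visc} by
$\nabla_Ur=\kappa_-^{-1}(-1/\Gamma,1)$ and use \eqref{eig}. At a point where
$r_\vt=0$ we get
\begin{equation}\label{req}
r_t=\ep r_{\vt\vt}+\ep\frac{\kappa_+\Gamma'}{4\kappa_-\Gamma}s_\vt^2
+\tan(A-\delta).
\end{equation}
Consider a first contact with the boundary of $K$. On the side $r=w_*+M$ we have
$w\ge w_*$, so $\Gamma'\le0$ and
$$A-\delta=w+A-w_*-M\le w_\infty-w_*-M<0.$$
Then \eqref{req} gives $r_t<0$, which is impossible. On the side $r=w_*-M$ we
have $w\le w_*$ and $\delta\le0$. Then $\Gamma'\ge0$ and $r_t>0$, which is also
impossible. The sides $s=-w_*\pm M$ follow by symmetry. So the solution
$U^\ep$ is global and takes values in $K$.

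For data in $K_{M_0}$, let $\bar w$ solve
$$\bar w_t=(1+\ep)\tan A(\bar w),\qquad\bar w(0)=w_*+M_0.$$
By \eqref{ode}, $(\rho q)(\bar w)$ is a constant multiple of $e^{-(1+\ep)t}$, so
$\bar w<w_\infty$. We repeat the argument with the growing region
$K_{\bar w(t)-w_*}$, the approximate data being interior to $K_{M_0}$. On the
side $r=\bar w$ we have $A-\delta=w+A-\bar w\le A(\bar w)$, so $r_t<\bar w_t$.
The opposite side is treated as before. Hence $w\le\bar w$, and
$\rho\ge C^{-1}e^{-(1+\ep)t}$ with $C$ independent of $\ep$.

\smallskip\noindent{\it Step 4. Passage to the limit.} By \eqref{hess}, every
entropy satisfies
\begin{equation}\label{bal}
\eta_t+Q_\vt+\mu\cdot U=\ep(\mu\cdot U_\vt)_\vt
-\ep\big(\kappa_-\partial_r\mu_2\,r_\vt^2+\kappa_+\partial_s\mu_2\,s_\vt^2\big).
\end{equation}
Take the entropy \eqref{ohw} and integrate over a period. By Lemma \ref{vac},
$\ep(r_\vt^2+s_\vt^2)$ is bounded in $L^1_{loc}$, uniformly in $\ep$.

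For a general entropy, Lemma \ref{vac} and \eqref{eig} give
$|\mu\cdot U_\vt|\le C(|r_\vt|+|s_\vt|)$. So the first term on the right of
\eqref{bal} tends to zero in $H^{-1}_{loc}$. The second term and $\mu\cdot U$ are
bounded in $L^1_{loc}$, and $\eta$, $Q$ are bounded. By Murat's lemma,
$\eta_t+Q_\vt$ is precompact in $H^{-1}_{loc}$. By the div-curl lemma, the Young
measure of a subsequence satisfies \eqref{comm} almost everywhere; see
\cite{Ta,Da} for both lemmas. The exceptional set can be chosen independent of
the entropies, since $C(K)$ is separable.

By Proposition \ref{dirac}, a subsequence converges almost everywhere. Passing to
the limit in \eqref{bal} gives \eqref{ineq} for test functions vanishing on the
walls. For an even entropy, extend an arbitrary $\varphi$ evenly and
periodically. The integral over a period is then twice the integral over
$\Omega$, and \eqref{ineq} follows again. The lower bound on $\rho$ passes to the
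limit.
\end{proof}

\section{Oblique wave interactions within the divergent duct}
\subsection{Interactions of arbitrary strength}
We can now treat all thirteen types of interaction together.

\begin{thm}\label{main}
Assume (A1)--(A5) and let $\tau_0>\ut$. There are $u_*$ and $\tau_->\ut$,
depending only on $p$ and $\tau_0$, with the following property. For every
$u_0\ge u_*$ and all $-\frac\pi2<\theta_-<0<\theta_+<\frac\pi2$, the problem
\eqref{E}, \eqref{BC} has a global weak solution in $\Sigma$ such that:
\begin{enumerate}
\item it coincides with the two corner waves up to the arc $R=R_0$ through the
point where they meet, and beyond this arc it is an entropy solution in the sense
of Definition \ref{def};
\item it is uniformly supersonic, with $q\ge\sqrt2\,c$ and $\tau\ge\tau_-$;
\item if $\tau_0>\tau_*$ and $\max\{\theta_+,-\theta_-\}<\mathcal R$, then there
is no vacuum, and $\rho\ge C^{-1}(1+x)^{-1}$ for some constant $C$.
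\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma \ref{struct} with $C_0=8\bar c$, and take $u_*$ so large that
Section 3 applies as well. By Lemma \ref{arc}, the trace $(w^0,\delta^0)$ of the
corner waves on $R=R_0$ takes values in $K$. Proposition \ref{ibvp} gives an
entropy solution for $R>R_0$ with these data. The fluxes of the two pieces
through the arc agree, so together they form a weak solution in $\Sigma$.
Assertion (2) holds on $K$ by (S2) and Lemma \ref{struct}, and $K$ contains all
values $w\ge w_0$ taken by the corner waves. Assertion (3) follows from the
second parts of Lemma \ref{arc} and Proposition \ref{ibvp}, since $R\le C(1+x)$
in $\Sigma$.
\end{proof}

\begin{rem}
The rate in (3) is optimal, because the mass flux through each arc is
$2\rho_0u_0$. The condition on the angles in (3) is the one found in
\cite[Theorem 5.1.1]{Lai} for $\tau_0>\tau_2^i$. In that range a larger angle
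produces a vacuum already at the corner.
\end{rem}

\subsection{Interaction of fan waves with infinitely many blow-up points}
Call a flow \emph{piecewise smooth} if it is $C^1$ outside a locally finite
family of curves $y=y_j(x)$. The next theorem shows that this class is too small
when $\tau_0<\tau_1^i$, even for two fans. For scalar laws, examples with
infinitely many shocks go back to Schaeffer \cite{Sch}.

\begin{thm}\label{counter}
Let $\tau_0,u_0>0$, $0<A_0<\frac\pi4$ and $\theta_\pm=\pm A_0/2$. There are
$p\in C^\infty(0,\infty)$, satisfying (A1) and (A3)--(A5) with
$c(\tau_0)=u_0\sin A_0$, and a number $x_*>0$ such that:
\begin{enumerate}
\item both corner waves are fans, and they generate a continuous, piecewise
smooth, supersonic solution of \eqref{E}, \eqref{BC} for $0<x<x_*$;
\item $|\nabla\rho|$ is unbounded near each of infinitely many points of the line
$x=x_*$.
\end{enumerate}
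Consequently, no continuation of this flow beyond $x_*$ is piecewise smooth.
\end{thm}
\begin{proof}
Here we shift $w$ so that $w_0=0$, and write $\theta=A_0/2$.

\smallskip\noindent{\it Step 1. A family of equations of state.}
Let $J=[\theta,\theta+\ep]$. Let $k(w)$ be continuous, equal to $\frac34$ outside
$J$, and such that $-k_1\le k\le\frac34$. The constant $k_1$ is chosen in Step 3,
and $\ep$ is chosen after it. Starting from $(A_0,\tau_0,u_0)$ at $w=0$, solve
$$A'=1-2k,\qquad\tau'=\frac\tau{\sin A\cos A},\qquad q'=q\tan A,$$
and set $p'(\tau)=-(q\sin A/\tau)^2$. Then Bernoulli's law holds, and
$\G=2k\cos^2A\le\frac32$.

For small $\ep$ we have $A\le A_0$, and $A$ first vanishes at
$w_\infty=4\theta+O(\ep)$. Beyond $J$, $\tau$ is a constant multiple of
$\cot^2A$, so $\tau^3p'$ has a finite limit. We extend $p$ smoothly to
$(0,\tau_0)$ with $\G>0$, so that $\G$ crosses the value $2$ once, transversally,
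and equals $3$ near $\tau=0$. Then (A1), (A4) and (A5) hold. As $k>0$ on
$[0,\theta]$, both corner waves are fans.

\smallskip\noindent{\it Step 2. The interaction region.}
Use the variables $r=w+\sigma$ and $n=w-\sigma$, and put $\alpha=\sigma+A$,
$\beta=\sigma-A$. Then $\beta_r=k$ and $\alpha_n=-k$. The interaction of the fans
corresponds to the square $0\le r,n\le2\theta$. Write $\mathbf x=x+iy$,
$\mathbf x_r=l_+e^{i\alpha}$ and $\mathbf x_n=l_-e^{i\beta}$. The condition
$\mathbf x_{rn}=\mathbf x_{nr}$ reads
\begin{equation}\label{gour}
\partial_nl_+=\frac k{\sin2A}(l_-+l_+\cos2A),\qquad
\partial_rl_-=\frac k{\sin2A}(l_++l_-\cos2A).
\end{equation}
The fans give the Goursat data $l_+=k|\mathbf x-B|/\sin2A$ on $n=0$, and
$l_-=k|\mathbf x-D|/\sin2A$ on $r=0$. These are smooth and positive. They lie in
the triangle $w\le\theta$, where the solution does not depend on $k|_J$.

For $k\equiv\frac34$ we have $l_\pm>0$ on the square. Along lines $r=$ const and
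$n=$ const, $w$ varies at rate $\frac12$. So the Volterra equations for
\eqref{gour} give
\begin{equation}\label{lip}
\|l_\pm[k]-l_\pm[\tilde k]\|_\infty\le C\|k-\tilde k\|_{L^1}
\le C\ep\|k-\tilde k\|_\infty.
\end{equation}
Thus $l_\pm>0$ for small $\ep$. The operator $\partial_r-\partial_n$ commutes
with \eqref{gour}. Hence $l_\pm\in C^{j+1}$ if $k\in C^j$, and the $C^1$ norms
are bounded independently of $\ep$.

Since $|\alpha|,|\beta|<\frac\pi2$, we have $x_r,x_n>0$. Each level set of $x$ in
the square is therefore connected, and $dy=(\tan\alpha-\tan\beta)x_r\,dr$ along
it. So $\mathbf x$ is injective and defines a flow in the interaction region.

\smallskip\noindent{\it Step 3. The transmitted waves.}
The simple wave leaving the side $r=2\theta$ consists of the straight lines
$\mathbf x(2\theta,n)+de^{i\alpha(2\theta,n)}$, $d\ge0$, on which
$w=\theta+n/2$. At fixed $x$,
\begin{equation}\label{jac}
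-\cos\alpha\,\frac{\partial y}{\partial n}=l_-\sin2A+kd.
\end{equation}
Let $E=\mathbf x(2\theta,0)$. Fix $x_*>x_E$ so close to $x_E$ that the line $n=0$
does not reach the wall for $x\le x_*$, and that $x(2\theta,2\theta)>x_*$ when
$k\equiv\frac34$. The last inequality persists for small $\ep$.

For $w\in J$, let $d_*=(x_*-x)/\cos\alpha$ and $T[k](w)=l_-\sin2A/d_*$, all
evaluated at $(r,n)=(2\theta,2w-2\theta)$. The value $T_0=T[k](\theta)>0$ does
not depend on $k$. Put $k_1=2T_0$. By Step 2, $T[k]$ has a $C^1$ bound
independent of $\ep$, so $T[k]=T_0+O(\ep)$. It also satisfies an estimate of the
form \eqref{lip}.

Choose $\chi_0\in C_c^\infty(0,1)$ with $0\le\chi_0\le1$, such that
$\{\chi_0=1\}$ is a Cantor set and $\chi_0$ takes the value $3/(3+4T_0)$ exactly
twice, with nonzero derivative. Put $\chi(w)=\chi_0((w-\theta)/\ep)$. For small
$\ep$ the map
$$k\longmapsto\tfrac34(1-\chi)-\chi\,T[k]$$
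is a contraction of our class of functions $k$ in the uniform norm. Let $k$ be
its fixed point. It is $C^\infty$, because $T[k]$ has one more derivative than
$k$. Its zeros are the solutions of $\chi=3/(3+4T[k])$. The right side is within
$O(\ep)$ of $3/(3+4T_0)$ and has a bounded derivative, while $|\chi'|$ is of
order $1/\ep$ near the two crossings. So $k$ has exactly two zeros, both simple,
and (A3) holds.

\smallskip\noindent{\it Step 4. Conclusion.}
For $w\notin J$ the right side of \eqref{jac} is positive. For $w\in J$ and
$0\le d\le d_*$ it equals
$$(d_*-d)T+d(1-\chi)(\tfrac34+T).$$
This is nonnegative, and it vanishes exactly when $x=x_*$ and $\chi=1$. So the
simple wave is smooth for $x<x_*$. Together with its mirror image, the
interaction region, the fans and the constant states, it gives the flow in (1).
The set $\{\chi=1\}$ is nowhere dense, so $y(x_*,n)$ is strictly decreasing in
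$n$. The lines with $\chi=1$ therefore reach $x=x_*$ at infinitely many distinct
points, and $|w_y|\to\infty$ along each of them. This proves (2). A locally
finite family of curves $y=y_j(x)$ covers only finitely many points of the
cross-section $x=x_*$, which gives the last assertion.
\end{proof}

\section{Relation to the piecewise smooth theory}
Proposition \ref{ibvp} needs no regularity or monotonicity of the data. It
therefore continues any flow whose trace on an arc $R=$ const lies in $K$,
including a flow that has been followed by the methods of \cite{Lai} until it
breaks down.

Several questions remain. We have not proved that the solution of Theorem
\ref{main} is unique, or that it agrees with Lai's solution beyond the arc where
both exist. Its admissibility there is expressed by \eqref{ineq}, and we have not
shown that its jumps satisfy Liu's condition. We also do not know whether (A2) or
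(A5) can be removed: (A5) provides the bounded invariant region, and (A2) is used
in Lemma \ref{dense}. Finally, the equation of state in Theorem \ref{counter} is
not analytic. Whether the flow of a van der Waals gas in the duct is always
piecewise smooth remains open.

\begin{thebibliography}{99}
\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem{CGS} G.-Q. G. Chen, T. P. Giron and S. M. Schulz, The Morawetz problem
for supersonic flow with cavitation, arXiv:2401.17524.
\bibitem{CSW} G.-Q. Chen, M. Slemrod and D. Wang, Vanishing viscosity method for
transonic flow, Arch. Ration. Mech. Anal. 189 (2008), 159--188.
\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, Positively invariant
regions for systems of nonlinear diffusion equations, Indiana Univ. Math. J. 26
(1977), 373--392.
\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock
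Waves}, Interscience, 1948.
\bibitem{Da} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum
Physics}, 4th ed., Springer, 2016.
\bibitem{Di} R. J. DiPerna, Convergence of approximate solutions to conservation
laws, Arch. Rational Mech. Anal. 82 (1983), 27--70.
\bibitem{GR} J. M. Greenberg and M. Rascle, Time-periodic solutions to systems of
conservation laws, Arch. Rational Mech. Anal. 115 (1991), 395--407.
\bibitem{Gr} G. Gripenberg, Compensated compactness and one-dimensional
elastodynamics, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 227--240.
\bibitem{Lai} G. Lai, Oblique wave interactions in 2D steady supersonic flows of
Bethe-Zel'dovich-Thompson fluids, arXiv:2602.14144.
\bibitem{Lai2} G. Lai, On the expansion of a wedge of van der Waals gas into
vacuum III: interaction of fan-shock-fan composite waves, arXiv:2505.09072.
\bibitem{LS} G. Lai and W. Sheng, Wave interactions for the two-dimensional
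self-similar Euler equations of nonconvex gases, arXiv:2611.31980.
\bibitem{Liu} T.-P. Liu, The Riemann problem for general systems of conservation
laws, J. Differential Equations 18 (1975), 218--234.
\bibitem{Mo} C. S. Morawetz, On a weak solution for a transonic flow problem,
Comm. Pure Appl. Math. 38 (1985), 797--818.
\bibitem{OHW} S. Osher, M. Hafez and W. Whitlow, Entropy condition satisfying
approximations for the full potential equation of transonic flow, Math. Comp. 44
(1985), 1--29.
\bibitem{Sch} D. G. Schaeffer, A regularity theorem for conservation laws, Adv.
Math. 11 (1973), 368--386.
\bibitem{SG} I. E. Segal and R. W. Goodman, Anti-locality of certain
Lorentz-invariant operators, J. Math. Mech. 14 (1965), 629--638.
\bibitem{Se} D. Serre, La compacit\'e par compensation pour les syst\`emes
hyperboliques non lin\'eaires de deux \'equations \`a une dimension d'espace,
J. Math. Pures Appl. 65 (1986), 423--468.
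\bibitem{Ta} L. Tartar, Compensated compactness and applications to partial
differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt
Symposium IV}, Pitman, 1979, 136--212.
\bibitem{Th} P. A. Thompson, A fundamental derivative in gasdynamics, Phys.
Fluids 14 (1971), 1843--1849.
\bibitem{VKG} D. Vimercati, A. Kluwick and A. Guardone, Oblique waves in steady
supersonic flows of Bethe-Zel'dovich-Thompson fluids, J. Fluid Mech. 855 (2018),
445--468.
\end{thebibliography}
\end{document}
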